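\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\ve}{\mathbf{e}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ess}{ess}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[A Thue--Siegel principle for recurrence sequences]{A Thue--Siegel principle for linear equations in members of two recurrence sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

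\begin{abstract}
Let $(U_n)_{n=0}^\infty$ and $(V_m)_{m=0}^\infty$ be linear recurrence sequences with multiplicatively independent dominant roots. Consider the positive integers $N$ whose expansions in the two sequences have at most $M$ non-zero digits in total. The work of Stewart and Ziegler gives $\log N\leq (CM\log M)^{M-1}$, and Ziegler conjectured that $\log N\leq C^M$. We prove that for every $M$ the conjectured bound holds, with an effective $C$, for all such $N$ outside at most one interval $[X,X^{C\log\log X}]$, and that for infinitely many $M$ it holds without exception. For three sequences whose dominant roots are pairwise independent, but dependent as a triple, there is never an exception. In particular, for every $n$ the binary expansion of $3^n$ and the ternary expansion of $2^n$ together have at least $c\log n$ non-zero digits.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

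Let $(U_n)_{n=0}^\infty$ be a sequence of integers which satisfies a linear recurrence with integer coefficients. We say that it has the \emph{dominant root} $\alpha$ if $\alpha$ is a simple root of its minimal companion polynomial, $|\alpha|>1$, and all other roots have smaller absolute value. Such a root is real, and
\begin{equation}\label{eq:Binet}
 U_n=u\alpha^n+O\bigl(|\alpha|^{(1-\sigma)n}\bigr),
\end{equation}
where $u\in\Q(\alpha)^*$, $0<\sigma<1$ and the implied constant can be computed. No further condition is imposed on the smaller roots.

Let $(V_m)_{m=0}^\infty$ be a second such sequence, with a dominant root $\beta$ that is multiplicatively independent of $\alpha$. We are interested in the positive integers
\begin{equation}\label{eq:main}
 N=a_1U_{n_1}+\dots+a_kU_{n_k}=b_1V_{m_1}+\dots+b_\ell V_{m_\ell},\qquad k+\ell\leq M,
\end{equation}
where the coefficients are bounded and $M$ is allowed to grow. The model case is an integer with few non-zero digits in two integer bases.

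Senge and Straus \cite{SS} proved in the model case that each $M$ admits only finitely many $N$. Stewart \cite{Stewart} made this effective in 1980 by means of linear forms in logarithms; see also Luca \cite{Luca}. Ziegler \cite{Ziegler} treated equation \eqref{eq:main} effectively and extended Stewart's estimate to numeration systems built on recurrence sequences, in the form
\begin{equation}\label{eq:known}
 \log N\leq (CM\log M)^{M-1}.
\end{equation}
Guided by a conjecture of Waldschmidt on linear forms in logarithms, he conjectured \cite[Conjecture 1]{Ziegler} that
\begin{equation}\label{eq:conj}
 \log N\leq C^M .
\end{equation}
In terms of digits, \eqref{eq:known} says that $M\gg\log\log N/\log\log\log N$, while \eqref{eq:conj} says that $M\gg\log\log N$. Even for the binary digits of $3^n$, Stewart's estimate is the one quoted in the recent literature \cite{Bugeaud}.

For integer bases one can also apply the $abc$ inequality with $\varepsilon$ of order $1/M$. To reach \eqref{eq:conj} in this way, the additive constant in its logarithmic form has to be $e^{O(1/\varepsilon)}$. We are not aware of such a constant for the effective height inequalities announced in \cite{OpenAI-Vojta}. A much stronger estimate is claimed by Zhou \cite{Zhou}, but it rests on inter-universal Teichm\"uller theory, which is disputed. We use neither of these works.

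In this paper we prove that, for each $M$, all counterexamples to \eqref{eq:conj} lie in one short interval (Theorem \ref{th:two}). It follows that \eqref{eq:conj} is true for infinitely many $M$ (Corollary~\ref{cor:many}). For triples of bases such as $2,3,6$ we obtain the bound \eqref{eq:conj} for all $M$ (Theorem~\ref{th:three}). We do not prove the full conjecture, because for two sequences we cannot exclude the exceptional interval.

The proof of \eqref{eq:known} uses a linear form in logarithms once for each digit and loses a factor $\log\log N$ each time. We treat all digits at once. A solution of \eqref{eq:main} gives a factorization of $|\alpha|^{n_1}/|\beta|^{m_1}$ into a number of bounded height and at most $M$ numbers which are essentially as close to $1$ as their heights permit. Two solutions give a product of powers of these factors whose height is unexpectedly small. Our technical result, Theorem~\ref{th:fundamental}, limits the saving in such a product to a factor exponential in the number of terms.

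Playing one good solution against another is the Thue--Siegel principle \cite{Bombieri}, and the shape of Theorem \ref{th:two} is familiar from Tatuzawa's theorem \cite{Tatuzawa}. The advantage of numbers close to $1$ in linear forms in logarithms goes back to Shorey \cite{Shorey}. Arguments that combine many good approximations have recently given optimal ineffective measures for logarithms \cite{Chudnovsky,OpenAI-pi}. Our non-vanishing argument follows the pattern of Faltings's product theorem \cite{Faltings}. To keep the loss exponential we use a zero estimate in the spirit of Dyson's lemma \cite{EV,Nakamaye} and the intersection procedure of St\"uckrad and Vogel \cite{SV}.

The results are stated in Section \ref{Sec:Notations}. Section \ref{Sec:Sparse} turns digits into factorizations, and Section~\ref{Sec:Deduction} derives Theorems \ref{th:two} and \ref{th:three} from Theorem \ref{th:fundamental}. Section \ref{Sec:Aux} contains the zero estimate and the intersection lemma, which are used in Section \ref{Sec:Proof} to prove Theorem \ref{th:fundamental}. The last section treats the digits of powers.

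\section{Notations and statement of the main results}\label{Sec:Notations}

Fix a number $A\geq1$. For a positive integer $N$ we denote by $W_U(N)$ the least $k$ for which there are integers $n_1>\dots>n_k\geq0$ and $a_1,\dots,a_k$ with
\begin{equation}\label{eq:repr}
 N=a_1U_{n_1}+\dots+a_kU_{n_k},\qquad 0<|a_i|\leq A,\qquad |\alpha|^{n_1}\leq AN .
\end{equation}
If there is no such representation we put $W_U(N)=\infty$. The last condition in \eqref{eq:repr} is a uniform version of the dominance condition of \cite{Ziegler}.

\begin{theorem}\label{th:two}
Let $(U_n)_{n=0}^\infty$ and $(V_m)_{m=0}^\infty$ have multiplicatively independent dominant roots. There is an effectively computable constant $C$, depending only on the two sequences and on $A$, with the following property. If $M\geq2$ and $N\leq N'$ are positive integers with
$$W_U(N)+W_V(N)\leq M\quad\text{and}\quad W_U(N')+W_V(N')\leq M,$$
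then
$$\log N\leq C^M\qquad\text{or}\qquad \log N'\leq C\log N\log\log N.$$
\end{theorem}

Thus, if $X$ is the least integer that violates \eqref{eq:conj} for a given $M$, then all others lie in $[X,X^{C\log\log X}]$.

By a \emph{numeration system} we mean a strictly increasing recurrence sequence $G=(G_n)_{n=0}^\infty$ with $G_0=1$ and with a dominant root. Integer bases and the Zeckendorf system are examples. Let $H_G(N)$ be the number of non-zero digits in the greedy $G$-expansion of $N$. For $G_n=g^n$ we write $H_g(N)$. Greedy digits are bounded and the leading term does not exceed $N$. Hence $W_G(N)\leq H_G(N)$ for all $N$ once $A$ is large enough in terms of $G$, and Theorem \ref{th:two} applies to $H_G+H_H$.

\begin{corollary}\label{cor:many}
Let $G$ and $H$ be numeration systems with multiplicatively independent dominant roots. There is an effectively computable constant $\tilde C$ such that the implication
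$$H_G(N)+H_H(N)\leq M\quad\Longrightarrow\quad\log N\leq\tilde C^M\qquad(\text{for all }N\geq1)$$
holds for infinitely many $M$. More precisely, for every integer $M_0\geq2$ it holds for some integer $M$ with $M_0\leq M\leq\tilde CM_0\log M_0$.
\end{corollary}

With a suitable third sequence the two competing solutions come from the same integer, and the exception disappears.

\begin{theorem}\label{th:three}
Let $U^{(1)},U^{(2)},U^{(3)}$ be recurrence sequences whose dominant roots $\alpha_1,\alpha_2,\alpha_3$ are pairwise multiplicatively independent, but multiplicatively dependent as a triple. There is an effectively computable constant $C$, depending only on the three sequences and on $A$, such that for all positive integers $M$ and $N$
$$W_{U^{(1)}}(N)+W_{U^{(2)}}(N)+W_{U^{(3)}}(N)\leq M\quad\Longrightarrow\quad\log N\leq C^M .$$
\end{theorem}

For instance, $H_2(N)+H_3(N)+H_6(N)\gg\log\log N$ for all $N\geq3$. For powers we obtain the following.

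\begin{corollary}\label{cor:powers}
Let $a,b\geq2$ be multiplicatively independent integers. There is an effectively computable $c>0$ such that for every $n\geq2$
$$H_a(b^n)+H_b(a^n)\geq c\log n .$$
Moreover, $H_a(b^n)+H_a(b^{n'})\geq c\log n$ whenever $n'\geq c^{-1}n\log n$.
\end{corollary}

Stewart's theorem gives these inequalities with $\log n/\log\log n$ in place of $\log n$.

All these statements rest on the next theorem, in which $h$ denotes the absolute logarithmic Weil height.

\begin{theorem}\label{th:fundamental}
Let $F\subset\R$ be a number field of degree $d$, let $\kappa\geq1$ and put $\Lambda=2d(\kappa+1)+4$. Let $r\geq1$, let $v_0,\dots,v_r$ be positive integers with $v_1\leq\dots\leq v_r$, and let $\mu_1,\dots,\mu_r\in\Z$. Suppose that $\eta_0,\dots,\eta_r\in F$ satisfy $\eta_0=\eta_1^{\mu_1}\cdots\eta_r^{\mu_r}$ and
$$h(\eta_j)\leq\kappa v_j\quad(0\leq j\leq r),\qquad|\eta_j-1|\leq e^{-v_j}\quad(1\leq j\leq r).$$
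Assume further that
\begin{enumerate}
\item[(i)] $v_r\geq3(e\Lambda)^{r+1}v_0$;
\item[(ii)] $\eta_i^{\mu_i}\eta_{i+1}^{\mu_{i+1}}\cdots\eta_r^{\mu_r}\neq1$ for every $i$ with $v_i>v_0$.
\end{enumerate}
Then, with $S=|\mu_1|v_1+\dots+|\mu_r|v_r$, we have
\begin{equation}\label{eq:fundamental}
 v_1\leq4d(\Lambda+3)(r+1)\Bigl(\frac S{v_0}\Bigr)^2\log(4S).
\end{equation}
\end{theorem}

\begin{remark}
An exponential factor in (i) is necessary. For a large integer $g$ consider
$$1-g^{-1}=\bigl(1-g^{-2^{r-1}}\bigr)\prod_{j=1}^{r-1}\bigl(1+g^{-2^{j-1}}\bigr)^{-1}$$
with $\kappa=2$, $v_0=\lfloor\log g\rfloor$ and $v_j=2^{j-1}v_0$ for $j\geq1$. All hypotheses except (i) hold and $v_r=2^{r-1}v_0$, but \eqref{eq:fundamental} fails as $g\to\infty$.
\end{remark}

In Sections \ref{Sec:Sparse} and \ref{Sec:Deduction} the constants $C_1,C_2,\dots$ and all implied constants are effectively computable. They may depend on the sequences, on $A$, and on the data $F,\Gamma,\kappa$ introduced below, but never on $M$.

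\section{Notes on integers with few digits}\label{Sec:Sparse}

Let $F\subset\R$ be a number field of degree $d$. For a polynomial $Q$ we write $\|Q\|$ for the sum of the absolute values of its coefficients. If $Q\neq0$ has integer coefficients, $y_j\in F$ and $\rho\in F^*$, then we have the standard inequalities (see \cite[Chapter 3]{Waldschmidt})
\begin{equation}\label{eq:Liouville}
 h(Q(y))\leq\log\|Q\|+\sum_j(\deg_{X_j}Q)\,h(y_j),\qquad\log|\rho|\geq-d\,h(\rho).
\end{equation}

Let $\Gamma$ be a finitely generated multiplicative group of positive elements of $F$. It is free, and $h$ extends to a norm on $\Gamma\otimes\R$. So $h(g)$ is comparable to the largest absolute value of the exponents of $g\in\Gamma$ in a fixed basis. The theorem of Baker and W\"ustholz \cite{BW}, applied to this basis and one further number, gives the following.

\begin{lemma}\label{lem:Baker}
If $g\in\Gamma$, $\rho\in F$ is positive and $g\rho\neq1$, then
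$$-\log|\log(g\rho)|\leq C_1(1+h(\rho))\log(2+h(g)).$$
\end{lemma}

Fix $\kappa\geq1$. We call a positive number $\xi\in F$ \emph{$M$-sparse} if
\begin{equation}\label{eq:sparse}
 \xi=\gamma\prod_{v\in I}\eta(v),\qquad h(\gamma)\leq\kappa,\quad h(\eta(v))\leq\kappa v,\quad|\eta(v)-1|\leq e^{-v},
\end{equation}
where $\gamma,\eta(v)\in F$ and $I$ is a set of at most $M$ powers of two in the interval $[1,\kappa h(\xi)]$. We call $v$ the \emph{level} of the factor $\eta(v)$. For $t\in I$, the product of the factors of level at least $t$ is the \emph{tail} starting at $t$.

A tail equal to $1$ can be deleted. We therefore always assume that no tail equals $1$. Summing geometric series we obtain
\begin{equation}\label{eq:head}
 h\Bigl(\gamma\prod_{v\in J}\eta(v)\Bigr)\leq3\kappa t\qquad(t\geq1,\ J\subset I\cap[1,t])
\end{equation}
and
\begin{equation}\label{eq:tail}
 0<\Bigl|\log\prod_{v\in I,\ v\geq t}\eta(v)\Bigr|\leq4e^{-t}\qquad(t\in I).
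\end{equation}
In particular, if $h(\xi)>\kappa$, then $I$ is not empty and $\max I\geq h(\xi)/(3\kappa)$.

\begin{lemma}\label{lem:digits}
Let $U$ and $V$ be as in Theorem \ref{th:two}, with dominant roots $\alpha,\beta\in F$. There are effectively computable $\kappa$ and $N_0$, depending only on $U,V$ and $A$, with the following property. Suppose that $N\geq N_0$ has representations of the form \eqref{eq:repr} in $U$ and in $V$, with leading indices $n_1$ and $m_1$ and with at most $M$ terms in total. Then $\xi=|\alpha|^{n_1}|\beta|^{-m_1}$ is $M$-sparse, and
\begin{equation}\label{eq:size}
 n_1\log|\alpha|=\log N+O(1),\qquad m_1\log|\beta|=\log N+O(1),\qquad h(\xi)\asymp\log N.
\end{equation}
\end{lemma}

\begin{proof}
Write the representations as in \eqref{eq:main}. By \eqref{eq:Binet} and \eqref{eq:repr}, the numbers $\theta_U=N|\alpha|^{-n_1}$ and $\theta_V=N|\beta|^{-m_1}$ lie between two positive constants. This gives \eqref{eq:size}, since $|\alpha|$ and $|\beta|$ are multiplicatively independent. Note that $\xi=\theta_V/\theta_U$.

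For $t\geq1$ put
$$\theta_U(t)=\Bigl|u\sum_{n_1-n_i\leq t}a_i\alpha^{n_i-n_1}\Bigr|.$$
By \eqref{eq:Binet} and \eqref{eq:Liouville} we have
$$|\theta_U-\theta_U(t)|\ll|\alpha|^{-t}+N^{-\sigma},\qquad h(\theta_U(t))\ll t.$$
Define $\theta_V(t)$ in the same way. If $C_2$ is large enough, then for $1\leq v\leq(\log N)/C_2$ the number $\gamma(v)=\theta_V(C_2v)/\theta_U(C_2v)$ is defined and positive, and
$$|\log(\xi/\gamma(v))|\leq\tfrac14e^{-v},\qquad h(\gamma(v))\ll v.$$

Let $v^*$ be the largest power of two not exceeding $(\log N)/C_2$. Put $\eta(v)=\gamma(2v)/\gamma(v)$ for $v=1,2,4,\dots,v^*/2$, and $\eta(v^*)=\xi/\gamma(v^*)$. Then $\xi=\gamma(1)\prod_v\eta(v)$ and $|\eta(v)-1|\leq e^{-v}$. We also have $h(\eta(v))\ll v$ and $v\ll h(\xi)$, because $h(\xi)\asymp v^*$.

Finally, let $v<v^*$. Then $\eta(v)=1$ unless one of the $k+\ell-2$ positive differences $n_1-n_i$, $m_1-m_j$ lies in $(C_2v,2C_2v]$. These intervals are disjoint, so at most $M-1$ factors differ from $1$.
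\end{proof}

We need a preliminary bound, which is Stewart's argument in the present notation.

\begin{lemma}\label{lem:Stewart}
If $M\geq2$ and $\xi\in\Gamma$ is $M$-sparse, then $\log(2+h(\xi))\ll M\log M$.
\end{lemma}

\begin{proof}
Let $t_1<\dots<t_k$ be the elements of $I$ and put $t_0=1$. By \eqref{eq:head}, the tail starting at $t_j$ equals $\xi\rho$ with $h(\rho)\leq3\kappa t_{j-1}$. Lemma \ref{lem:Baker} and \eqref{eq:tail} give $t_j\leq C_3t_{j-1}\log(2+h(\xi))$, where we may take $C_3\geq2$. Hence
$$h(\xi)\leq3\kappa t_k\leq3\kappa\bigl(C_3\log(2+h(\xi))\bigr)^M,$$
and the lemma follows on taking logarithms.
\end{proof}

\section{Deduction of Theorems \ref{th:two} and \ref{th:three} from Theorem \ref{th:fundamental}}\label{Sec:Deduction}

We first show that an approximate multiplicative relation between two large sparse elements of $\Gamma$ must have small exponents.

\begin{proposition}\label{prop:pair}
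There is a constant $C_4$, depending only on $F,\Gamma$ and $\kappa$, with the following property. Let $M\geq2$ and let $\xi,\xi'\in\Gamma$ be $M$-sparse, with heights $x=h(\xi)\leq x'=h(\xi')$. If $p,q$ are coprime positive integers such that
\begin{equation}\label{eq:pair}
 x\geq C_4^Mq^3\qquad\text{and}\qquad h\bigl(\xi'^{\,q}\xi^{-p}\bigr)\leq C_4^{-M}x',
\end{equation}
then $p\leq C_4\log x'$.
\end{proposition}

\begin{proof}
We will apply Theorem \ref{th:fundamental} with $7\kappa$ in place of $\kappa$. Accordingly put
$$\Lambda=2d(7\kappa+1)+4,\qquad R=9\kappa(e\Lambda)^{2M+1},\qquad v_0=\lfloor x'/R\rfloor.$$
We choose $C_4$ so large that $C_4^M$ exceeds a sufficiently large constant multiple of $M^3R^3$ for all $M\geq2$. The other constants in this proof do not depend on $C_4$. By \eqref{eq:pair} we have $v_0\geq x'/(2R)$, $h(\xi'^{\,q}\xi^{-p})\leq v_0$ and $px\leq2qx'$. Therefore
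\begin{equation}\label{eq:cut}
 \min\Bigl\{\frac{v_0}p,\frac{v_0}q\Bigr\}\geq\frac x{4qR}\geq1.
\end{equation}

Take factorizations \eqref{eq:sparse} of $\xi$ and $\xi'$. Make one list of the factors of $\xi$ of level greater than $v_0/p$ and the factors of $\xi'$ of level greater than $v_0/q$. Denote them by $\eta_1,\dots,\eta_r$, ordered so that their levels satisfy $v_1\leq\dots\leq v_r$. Put $\mu_j=-p$ if $\eta_j$ comes from $\xi$, and $\mu_j=q$ if it comes from $\xi'$.

The highest level occurring in $\xi'$ is at least $x'/(3\kappa)\geq3(e\Lambda)^{2M+1}v_0$. So $1\leq r\leq2M$, and condition (i) of Theorem \ref{th:fundamental} holds. Applying \eqref{eq:head} to the omitted factors, we find that $\eta_0=\prod_j\eta_j^{\mu_j}$ satisfies
$$h(\eta_0)\leq v_0+p\cdot3\kappa\frac{v_0}p+q\cdot3\kappa\frac{v_0}q\leq7\kappa v_0.$$
Moreover $S\leq2\kappa(px+qx')\leq6\kappa qx'$, and hence $S/v_0\leq12\kappa qR$. As $q\leq x'$, Lemma~\ref{lem:Stewart} gives $\log(4S)\ll M^2$. If condition (ii) held, then \eqref{eq:cut} and \eqref{eq:fundamental} would yield
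$$\frac x{4qR}<v_1\ll M^3q^2R^2,$$
contrary to \eqref{eq:pair}.

So (ii) fails for some index $i$ with $v:=v_i>v_0$. Among $\eta_i,\dots,\eta_r$, let $\zeta$ be the product of those which come from $\xi$, and $\zeta'$ the product of those which come from $\xi'$. Then
$$\zeta'^{\,q}=\zeta^p.$$
Each of $\zeta,\zeta'$ is a tail or an empty product, and at least one is a tail. Both are positive, so neither equals $1$ and both are tails. By \eqref{eq:head} we have $h(\xi'/\zeta')\leq3\kappa v$.

Choose integers $a,b$ with $aq+bp=1$ and put $\omega=\zeta^a\zeta'^{\,b}\in F$. Then $\omega^p=\zeta'$, so that $0<|\log\omega|\leq4e^{-v}$ by \eqref{eq:tail}. Dividing the exponents of $\xi'$ by $p$ with remainder, we write $\xi'=g^pg_0$ with $g,g_0\in\Gamma$, $h(g_0)\ll p$ and $h(g)\ll x'$. The number $\rho=\omega/g$ satisfies $\rho^p=g_0\zeta'/\xi'$, whence $h(\rho)\ll1+v/p$. Lemma \ref{lem:Baker} now gives
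$$v\leq C_5\Bigl(1+\frac vp\Bigr)\log x'.$$
By the choice of $C_4$ we have $v>x'/(2R)\geq\sqrt{x'}\geq2C_5\log x'$. Hence $p\leq2C_5\log x'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
Let $F=\Q(\alpha,\beta)$ and let $\Gamma$ be generated by $|\alpha|$ and $|\beta|$. Put $L=\log N$, $L'=\log N'$ and $Q=C_6^M$, where $C_6$ is a large integer. We may assume that $L\geq Q^5$, since otherwise the first alternative of the theorem holds.

Lemma \ref{lem:digits} attaches to $N$ and $N'$ two $M$-sparse numbers $\xi,\xi'\in\Gamma$ of heights $x\asymp L$ and $x'\asymp L'$. If $x'<x$, then $L'\ll L$ and we are done. So let $x\leq x'$. By Dirichlet's theorem there are coprime positive integers $p,q$ with $q\leq Q$ and $|qL'/L-p|\leq1/Q$. By \eqref{eq:size}, the exponents of $|\alpha|$ and $|\beta|$ in $\xi'^{\,q}\xi^{-p}$ are $O(|qL'-pL|+p+q)$. Therefore
$$h\bigl(\xi'^{\,q}\xi^{-p}\bigr)\ll\frac LQ+\frac{QL'}L\ll\frac{x'}Q.$$
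Since also $x\gg Q^5$, both conditions in \eqref{eq:pair} hold if $C_6$ is large enough. Proposition \ref{prop:pair} gives $L'/L\leq p+1\ll\log L'$. This implies $\log L'\ll\log L$, and so $L'\ll L\log L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:many}]
For $M\geq2$ let $\cN(M)$ be the largest $N$ with $H_G(N)+H_H(N)\leq M$. By Lemmas \ref{lem:digits} and \ref{lem:Stewart} it exists, and $\log\cN(M)\leq e^{O(M\log M)}$. Let $C\geq e$ be the constant of Theorem \ref{th:two} and put $N=\cN(M_0)$. If $\log N\leq C^{M_0}$, we take $M=M_0$.

Otherwise let $M\geq M_0$ be the largest integer with $C^M<\log N$. Then $M\leq\log\log N\ll M_0\log M_0$. We apply Theorem \ref{th:two} with this $M$ to $N$ and $N'=\cN(M)$. The first alternative is false, so
\[\log\cN(M)\leq C(\log N)^2\leq C^{2M+3}\leq(C^4)^M.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:three}]
Let $F=\Q(\alpha_1,\alpha_2,\alpha_3)$, let $\Gamma$ be generated by the $|\alpha_i|$, and put $l_i=\log|\alpha_i|$. There is a relation $|\alpha_1|^{k_1}|\alpha_2|^{k_2}|\alpha_3|^{k_3}=1$ in which, by pairwise independence, no exponent vanishes. The exponents do not all have the same sign, so after renumbering we may assume $k_1<0<k_2,k_3$. Then
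$$\vartheta=-\frac{k_1l_1}{k_2l_2}=1+\frac{k_3l_3}{k_2l_2}>1.$$
Write $\Gamma\otimes\R$ additively and let $[g]$ denote the image of $|g|$. The vector $y=[\alpha_1]/l_1-[\alpha_3]/l_3$ is not zero, and the relation shows that $[\alpha_2]/l_2-[\alpha_3]/l_3=\vartheta y$.

Put $L=\log N$ and $Q=C_7^M$ with a large integer $C_7$, and suppose that $L\geq Q^5$. Apply Lemma \ref{lem:digits} to the pairs $U^{(1)},U^{(3)}$ and $U^{(2)},U^{(3)}$. We obtain $M$-sparse numbers $\xi,\xi'\in\Gamma$ with
$$[\xi]=Ly+O(1),\qquad[\xi']=\vartheta Ly+O(1).$$
Their heights satisfy $x\leq x'$ and $x\asymp x'\asymp L$. Choose coprime positive integers $p,q$ with $q\leq Q$ and $|q\vartheta-p|\leq1/Q$. Then $q\leq p\ll Q$ and
$$h\bigl(\xi'^{\,q}\xi^{-p}\bigr)\ll L/Q+Q\ll x'/Q.$$
For large $C_7$, Proposition \ref{prop:pair} and Lemma \ref{lem:Stewart} give $p\ll\log x'\ll M^2$.

On the other hand, $qk_1l_1+pk_2l_2$ is non-zero and has absolute value $O(1/Q)$. By Lemma~\ref{lem:Baker} we get $M\log C_7\ll\log(2p)\ll\log M$, with constants independent of $C_7$. This is false for large $C_7$. Hence $L<C_7^{5M}$.
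\end{proof}

\section{Some auxiliary results}\label{Sec:Aux}

\subsection*{A zero estimate}
Fix positive integers $v_0,\dots,v_r$ with $v_1\leq\dots\leq v_r$ and $v_0<v_r$, and integers $\mu_1,\dots,\mu_r$. For $\lambda,\tau\in\Z_{\geq0}^{r+1}$ put
$$v(\lambda)=v_0\lambda_0+\sum_{j=1}^rv_j\lambda_j,\qquad w(\tau)=v_r\tau_0+\sum_{j=1}^rv_j\tau_j.$$
The two weights differ only at the index $0$. The \emph{weighted degree} of $P\in\C[X_0,\dots,X_r]$ is the largest $v(\lambda)$ for which $X^\lambda$ occurs in $P$. We define linear operators $\Delta^\tau$ by
\begin{equation}\label{eq:Delta}
 \Delta^\tau X^\lambda=c_{\tau,\lambda}X^\lambda,\qquad c_{\tau,\lambda}=\binom{\lambda_0}{\tau_0}\prod_{j=1}^r\binom{\lambda_j+\mu_j\lambda_0}{\tau_j}\in\Z.
\end{equation}
For $y\in(\C^*)^{r+1}$ and $|t_j|<1$ we then have
\begin{equation}\label{eq:Taylor}
 P\Bigl(y_0(1+t_0)\prod_{j=1}^r(1+t_j)^{\mu_j},\,y_1(1+t_1),\dots,y_r(1+t_r)\Bigr)=\sum_\tau(\Delta^\tau P)(y)\,t^\tau.
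\end{equation}
Let $\ord_yP$ be the least $w(\tau)$ with $(\Delta^\tau P)(y)\neq0$. The $t_j$ are local coordinates at $y$, and $\ord_y$ extends to a valuation on the local ring at $y$. A product $\binom za\binom zb$ is a linear combination of the $\binom zc$ with $c\leq a+b$. Hence
\begin{equation}\label{eq:order}
 \ord_y\Delta^\tau P\geq\ord_yP-w(\tau).
\end{equation}

Let $s<r$ be the number of indices $j\geq1$ with $v_j\leq v_0$, and consider the characters
$$\chi_i=X_0X_1^{-\mu_1}\cdots X_i^{-\mu_i}\qquad(s\leq i<r).$$

\begin{lemma}\label{lem:zero}
Let $P\neq0$ have weighted degree at most $T$. Let $Y$ be an irreducible subvariety of $(\C^*)^{r+1}$ such that $\ord_yP>T$ for all $y\in Y$. Then one of $\chi_s,\dots,\chi_{r-1}$ is constant on $Y$.
\end{lemma}

\begin{proof}
Assume that none is constant. Choose a smooth point $y\in Y$ at which the ordinary multiplicity $m$ of $P$ takes its least value on $Y$, and at which none of the differentials $d\chi_i$ vanishes on the tangent space of $Y$. In the coordinates $z_j=X_j/y_j-1$ we can then find a tangent vector $\va=(a_0,\dots,a_r)$ to $Y$ at $y$ with
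$$u_i:=a_0-\mu_1a_1-\dots-\mu_ia_i\neq0\qquad(s\leq i<r).$$
Let $\Phi(z)\neq0$ be the homogeneous part of degree $m$ of $P$ in these coordinates. Its weighted degree is at most $T$. If $m\geq1$, all partial derivatives of $P$ of order $m-1$ vanish on $Y$, and we may differentiate them along $\va$. It follows that $\Phi$ is invariant under translation by multiples of $\va$. For $m=0$ this is obvious.

Let $\ve_0,\dots,\ve_r$ be the standard basis, and put $\vd_0=\ve_0$ and $\vd_j=\ve_j+\mu_j\ve_0$ for $j\geq1$. The homogeneous part of degree $m$ of \eqref{eq:Taylor} is $\Phi(\sum_kt_k\vd_k)$. By hypothesis,
\begin{equation}\label{eq:high}
 \text{every monomial $t^\tau$ of }\Phi\Bigl(\sum_kt_k\vd_k\Bigr)\text{ has }w(\tau)>T.
\end{equation}
We give $\vd_k$ the same weight as $t_k$, that is $v_r$ for $k=0$ and $v_k$ otherwise.

For $s\leq i<r$ put
$$\va^{(i)}=\va-\sum_{k=1}^ia_k\vd_k=u_i\ve_0+\sum_{k>i}a_k\ve_k,$$
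and define
\begin{align*}
 \vb_j&=\vd_j&&(1\leq j\leq s),\\
 \vb_0&=\va^{(s)},\\
 \vb_j&=\vd_j-\frac{\mu_j}{u_j}\va^{(j)}=\ve_j-\frac{\mu_j}{u_j}\sum_{k>j}a_k\ve_k&&(s<j<r),\\
 \vb_r&=\vd_r-\mu_r\vd_0=\ve_r.
\end{align*}
We look at the polynomial $\Psi(x)=\Phi(\sum_jx_j\vb_j)$ in two ways.

First, list the indices in the order $1,\dots,s,0,s+1,\dots,r$. Each $\vb_j$ is a non-zero multiple of $\ve_j$ plus a combination of vectors $\ve_k$ that come later in the list. Thus each $z_k$ is replaced by a non-zero multiple of $x_k$ plus a combination of earlier variables. In the lexicographic order in which later variables are larger, $\Phi$ and $\Psi$ therefore have the same leading exponent. In particular $\Psi$ contains a monomial $x^\lambda$ with $v(\lambda)\leq T$.

Secondly, each $\vb_j$ is congruent modulo $\C\va$ to a combination $\vb_j'$ of vectors $\vd_k$ of weight at most $v_j$. For $j=0$ this uses that $v_k\leq v_0$ for $1\leq k\leq s$. By translation invariance, $\Psi(x)=\Phi(\sum_jx_j\vb_j')$. So $\Psi$ arises from $\Phi(\sum_kt_k\vd_k)$ by replacing each $t_k$ with a combination of variables $x_j$ for which $v_j$ is at least the weight of $t_k$. By \eqref{eq:high}, every monomial $x^\lambda$ of $\Psi$ has $v(\lambda)>T$. This is a contradiction.
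\end{proof}

\subsection*{Multiplicities and heights}
Let $\cX\subset\PP^m$ be an irreducible complex projective variety and $x\in\cX$. Let $\cL$ be a vector space of linear forms such that $x$ is an isolated point of their common zero set on $\cX$. In the local ring of $\cX$ at $x$ these forms generate an ideal $\mathfrak a$ of finite colength. For an irreducible subvariety $Y\subset\cX$ of dimension $k$ through $x$ let
$$\nu(Y)=\lim_{n\to\infty}\frac{k!}{n^k}\dim_\C\bigl(\mathcal O_{Y,x}/\mathfrak a^n\mathcal O_{Y,x}\bigr)$$
be the Hilbert--Samuel multiplicity. Put $\nu(Y)=0$ if $x\notin Y$, and extend $\nu$ additively to cycles. If $\dim Y\geq1$ and the linear form $f$ does not vanish on $Y$, we write $Y\cdot f$ for the intersection cycle. It has the same degree as $Y$. The next lemma is standard.

\begin{lemma}\label{lem:mult}
If $\dim Y\geq1$ and $f\in\cL$ does not vanish on $Y$, then $\nu(Y)\leq\nu(Y\cdot f)$. Moreover $\nu(Y)\leq\deg Y$ for every $Y$.
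\end{lemma}

\begin{proof}
We may assume $x\in Y$. Put $\mathcal O=\mathcal O_{Y,x}$. The exact sequence
$$\mathcal O/\mathfrak a^{n-1}\mathcal O\xrightarrow{\ f\ }\mathcal O/\mathfrak a^n\mathcal O\longrightarrow\mathcal O/(\mathfrak a^n\mathcal O+f\mathcal O)\longrightarrow0$$
shows that the multiplicity of $\mathfrak a$ in $\mathcal O/f\mathcal O$ is at least $\nu(Y)$. By the associativity formula \cite[Theorem 14.7]{Matsumura} this multiplicity equals $\nu(Y\cdot f)$. The second assertion is clear for points. It follows in general by induction on $\dim Y$, because a suitable $f$ exists when $\dim Y\geq1$.
\end{proof}

The \emph{essential minimum} $\ess(Y)$ of a variety $Y\subset\PP^m$ defined over $\overline\Q$ is the infimum of all $t$ for which the algebraic points of $Y$ of Weil height at most $t$ are Zariski dense. We also use the canonical height $\hat h$ of cycles of $\PP^m$ defined over $\Q$; see \cite[Section 2]{DKS}. It is additive, and non-negative on effective cycles. Let $Y$ be irreducible over $\Q$. The arithmetic B\'ezout inequality \cite[Section 2]{DKS} states that
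\begin{equation}\label{eq:Bezout}
 \hat h(Y\cdot f)\leq\hat h(Y)+\deg Y\,\log\|f\|
\end{equation}
if $\dim Y\geq1$ and $f$ is a linear form with integer coefficients which does not vanish on $Y$. Zhang's theorem on successive minima \cite[Theorem 1.10]{Zhang} gives
\begin{equation}\label{eq:Zhang}
 \frac{\hat h(Y)}{(\dim Y+1)\deg Y}\leq\ess(Y)\leq\frac{\hat h(Y)}{\deg Y}.
\end{equation}

\begin{lemma}\label{lem:Vogel}
In the situation above, assume that $\cX$ is defined over $\Q$, that $n=\dim\cX\geq1$ and that $\ess(\cX)=0$. Let $\cP\subset\cL$ be a finite set of forms with integer coefficients which do not all vanish on $\cX$. Then there is an irreducible subvariety $Y\subset\cX$ over $\overline\Q$ which contains $x$, on which all forms in $\cP$ vanish, and for which
$$\ess(Y)\leq\frac{n\deg\cX}{\nu(\cX)}\,E,\qquad\text{where}\quad E=\log\Bigl(\deg\cX\sum_{Q\in\cP}\|Q\|\Bigr).$$
\end{lemma}

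\begin{proof}
Put $D=\deg\cX$ and let $\mathcal Z$ be the common zero set of $\cP$. We construct effective cycles $R_0=\cX,R_1,\dots,R_n$ over $\Q$ such that $R_k$ has dimension $n-k$, has degree at most $D$, and has no component contained in $\mathcal Z$. The zero cycle is allowed.

Suppose that $R_k$ is given and $k<n$. It has at most $D$ components, and the combinations of $\cP$ that vanish on any one of them form a proper subspace. So there is a combination $f$ with coefficients in $\{0,\dots,D\}$ which vanishes on none of them, and $\log\|f\|\leq E$. Write
$$R_k\cdot f=R_{k+1}+Z_{k+1},$$
where $Z_{k+1}$ collects the components contained in $\mathcal Z$. By Lemma \ref{lem:mult} and \eqref{eq:Bezout},
$$\nu(R_k)\leq\nu(R_{k+1})+\nu(Z_{k+1}),\qquad\hat h(R_{k+1})+\hat h(Z_{k+1})\leq\hat h(R_k)+DE.$$

We have $\nu(R_n)=0$ because $x\in\mathcal Z$, and $\hat h(R_0)=0$ by \eqref{eq:Zhang}. Consider the $\Q$-irreducible components of $Z_1,\dots,Z_n$ which contain $x$, counted with multiplicity. Their total height is at most $nDE$. By Lemma \ref{lem:mult} their total degree is at least $\sum_k\nu(Z_k)\geq\nu(\cX)$. By \eqref{eq:Zhang}, one of them has essential minimum at most $nDE/\nu(\cX)$. Its geometric components are conjugate and have the same essential minimum. We take for $Y$ one that contains $x$.
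\end{proof}

\section{Proof of Theorem \ref{th:fundamental}}\label{Sec:Proof}

By (i) we have $v_r>v_0$, so (ii) gives $\mu_r\neq0$ and $S\geq v_r$. Put $\varepsilon=\log(4S)/v_1$, and assume that \eqref{eq:fundamental} is false. This means that
\begin{equation}\label{eq:eps}
 \varepsilon<\frac{v_0^2}{4d(\Lambda+3)(r+1)S^2}.
\end{equation}
In particular $(\Lambda+4)\varepsilon<1/4$ and $v_1\geq1/\varepsilon>4d$.

We use the notation of Section \ref{Sec:Aux} and write $\Pi=v_1\cdots v_r$, $\eta=(\eta_0,\dots,\eta_r)$ and $\mathbf1=(1,\dots,1)$. The parameter $T$ tends to infinity through multiples of $(r+1)v_0\Pi$, while all other data stay fixed. The symbols $O$ and $o$ refer to this limit.

\medskip
\noindent\textbf{Step 1: The auxiliary polynomial.}
For integers $a$ and $k\geq0$ and for $0<\rho\leq1/2$ we have
$$\Bigl|\binom ak\Bigr|\leq\rho^{-k}(1-\rho)^{-|a|}\leq\rho^{-k}e^{2\rho|a|}.$$
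If $v(\lambda)\leq T$, then $\lambda_0+\sum_{j\geq1}|\lambda_j+\mu_j\lambda_0|\leq T(1+\sum_j|\mu_j|)\leq2TS/v_1$. Also $\sum_j\tau_j\leq w(\tau)/v_1$. With $\rho=1/(4S)$ we conclude that the numbers in \eqref{eq:Delta} satisfy
\begin{equation}\label{eq:coeff}
 |c_{\tau,\lambda}|\leq e^{\varepsilon(w(\tau)+T)}\qquad\text{if }v(\lambda)\leq T.
\end{equation}

We look for a non-zero $P\in\Z[X_0,\dots,X_r]$ with
\begin{equation}\label{eq:P}
 \deg_{X_j}P\leq\frac T{(r+1)v_j}\quad(0\leq j\leq r),\qquad\ord_{\mathbf1}P\geq\Lambda T.
\end{equation}
Such a polynomial has weighted degree at most $T$. There are at least $T^{r+1}/((r+1)^{r+1}v_0\Pi)$ unknown coefficients, and the number of linear conditions is
$$(1+o(1))\frac{(\Lambda T)^{r+1}}{(r+1)!\,v_r\Pi}.$$
Since $(r+1)^{r+1}\leq e^{r+1}(r+1)!$, condition (i) shows that for large $T$ there are at least twice as many unknowns as conditions. Siegel's lemma then gives a non-zero integer solution, bounded by the number of unknowns times a bound for the coefficients of the system. By \eqref{eq:coeff} we obtain $P$ with
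\begin{equation}\label{eq:normP}
 \log\|P\|\leq(\Lambda+1)\varepsilon T+o(T).
\end{equation}

\medskip
\noindent\textbf{Step 2: Vanishing at $\eta$.}
We claim that for large $T$
\begin{equation}\label{eq:vanish}
 \ord_\eta P\geq2T.
\end{equation}
Let $w(\tau')\leq2T$ and $Q=\Delta^{\tau'}P$. By \eqref{eq:coeff} and \eqref{eq:normP} we have $\|Q\|\leq e^{(\Lambda+4)\varepsilon T+o(T)}\leq e^{T/4}$, and by \eqref{eq:order} we have $\ord_{\mathbf1}Q\geq(\Lambda-2)T$. In \eqref{eq:Taylor} take $y=\mathbf1$, $t_0=0$ and $t_j=\eta_j-1$ for $j\geq1$. Because $\eta_0=\prod_j\eta_j^{\mu_j}$, this computes $Q(\eta)$. Hence
$$|Q(\eta)|\leq\|Q\|\sum_{w(\tau)\geq(\Lambda-2)T}e^{\varepsilon(w(\tau)+T)-w(\tau)}\leq e^{T/2-(\Lambda-2)T/2}\sum_\tau e^{-w(\tau)/4}.$$
The last sum converges and does not depend on $T$. By the definition of $\Lambda$ we get
$$|Q(\eta)|\leq\exp\bigl(-d(\kappa+1)T-T/2+O(1)\bigr).$$
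If $Q(\eta)\neq0$, then \eqref{eq:Liouville} and the degree bounds in \eqref{eq:P} give $|Q(\eta)|\geq\exp(-d(\kappa+1)T)$. So $Q(\eta)=0$ for large $T$, and \eqref{eq:vanish} follows.

\medskip
\noindent\textbf{Step 3: A subvariety of small height through $\eta$.}
Let $\phi$ be the map from $(\C^*)^{r+1}$ to projective space whose coordinates are all monomials $X^\lambda$ with $v(\lambda)\leq T$, and let $\cX$ be the closure of its image. The coordinates include $1,X_0,\dots,X_r$, so $\phi$ identifies $(\C^*)^{r+1}$ with an open subset of $\cX$. Linear forms correspond to polynomials of weighted degree at most $T$.

The variety $\cX$ is defined over $\Q$, and $\ess(\cX)=0$ because the images of torsion points are dense. Its Hilbert function in degree $n$ is at most the number of $\lambda$ with $v(\lambda)\leq nT$. Therefore
\begin{equation}\label{eq:degree}
 \deg\cX\leq\frac{T^{r+1}}{v_0\Pi}.
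\end{equation}

Put $x=\phi(\eta)$, and let $\cL$ consist of the complex polynomials $Q$ of weighted degree at most $T$ with $\ord_\eta Q\geq T$. We check that $x$ is an isolated common zero of $\cL$. In the Taylor series of $X_1^{\mu_1}\cdots X_r^{\mu_r}$ at $(\eta_1,\dots,\eta_r)$, keep the terms $\prod_j(X_j-\eta_j)^{\tau_j}$ with $\sum_{j\geq1}v_j\tau_j<v_r$, and call the resulting polynomial $J$. Then $X_0-J$ has weighted degree at most $v_r$, and $\ord_\eta(X_0-J)\geq v_r$. So $\cL$ contains
$$(X_0-J)^{T/v_r},\quad(X_1-\eta_1)^{T/v_1},\quad\dots,\quad(X_r-\eta_r)^{T/v_r},$$
whose only common zero in $(\C^*)^{r+1}$ is $\eta$.

Every element of $\mathfrak a^n$ has order at least $nT$ at $\eta$. Thus the colength of $\mathfrak a^n$ is at least the number of $\tau$ with $w(\tau)<nT$, and
\begin{equation}\label{eq:nu}
 \nu(\cX)\geq\frac{T^{r+1}}{v_r\Pi}.
\end{equation}

Let $\cP=\{\Delta^\tau P:w(\tau)\leq T\}$. This set contains $P\neq0$, and it lies in $\cL$ by \eqref{eq:order} and \eqref{eq:vanish}. Both $\deg\cX$ and the cardinality of $\cP$ are bounded by a polynomial in $T$. So \eqref{eq:coeff} and \eqref{eq:normP} show that the quantity $E$ of Lemma \ref{lem:Vogel} is at most $(\Lambda+3)\varepsilon T+o(T)$. By that lemma, \eqref{eq:degree} and \eqref{eq:nu}, there is an irreducible subvariety $Y\ni x$ on which $\cP$ vanishes and for which
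\begin{equation}\label{eq:upper}
 \ess(Y)\leq(r+1)\frac{v_r}{v_0}(\Lambda+3)\varepsilon T+o(T).
\end{equation}

\medskip
\noindent\textbf{Step 4: The contradiction.}
At every point $y$ of $Y^\circ=\phi^{-1}(Y)$ we have $\ord_yP>T$. By Lemma \ref{lem:zero} some character $\chi_i$ with $s\leq i<r$ is constant on $Y^\circ$. As $\eta\in Y^\circ$, its value is
$$\zeta=\chi_i(\eta)=\eta_{i+1}^{\mu_{i+1}}\cdots\eta_r^{\mu_r}.$$
Here $v_{i+1}>v_0$, so $\zeta\neq1$ by (ii). Since $4S=e^{\varepsilon v_1}$, we have
$$|\log\zeta|\leq2Se^{-v_{i+1}}\leq\tfrac12e^{-3v_{i+1}/4},$$
and hence $|\zeta-1|\leq e^{-3v_{i+1}/4}$. Now \eqref{eq:Liouville} gives $3v_{i+1}/4\leq d(h(\zeta)+\log2)$. As $v_{i+1}>4d$, it follows that $h(\zeta)\geq v_{i+1}/(2d)>v_0/(2d)$.

Let $y$ be an algebraic point of $Y^\circ$. The coordinates of $\phi(y)$ include $1$ and $y_j^{T/v_j}$, so $h(y_j)\leq v_jh(\phi(y))/T$ for all $j$. Therefore
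$$\frac{v_0}{2d}<h(\chi_i(y))\leq\frac{v_0+S}T\,h(\phi(y))\leq\frac{2S}T\,h(\phi(y)).$$
Since $\phi(Y^\circ)$ is open and dense in $Y$, we obtain $\ess(Y)\geq v_0T/(4dS)$. We compare this with \eqref{eq:upper}, divide by $T$ and let $T\to\infty$. The result is
$$\varepsilon\geq\frac{v_0^2}{4d(\Lambda+3)(r+1)Sv_r}.$$
As $v_r\leq S$, this contradicts \eqref{eq:eps}. Theorem \ref{th:fundamental} is proved. \qed

\section{An example}\label{Sec:Example}

We finish with the digits of powers.

\begin{proof}[Proof of Corollary \ref{cor:powers}]
The bases $a$, $b$ and $ab$ are pairwise multiplicatively independent, and dependent as a triple. Multiplication by a power of the base only shifts digits. So for $N=(ab)^n$ we have
$$H_a(N)+H_b(N)+H_{ab}(N)=H_a(b^n)+H_b(a^n)+1.$$
The first assertion now follows from Theorem \ref{th:three}.

For the second put $M=H_a(b^n)+H_a(b^{n'})$. Each of $N=b^n$ and $N'=b^{n'}$ has at most $M$ non-zero digits in the bases $a$ and $b$ together. If $c$ is small enough, the condition $n'\geq c^{-1}n\log n$ implies $N\leq N'$ and rules out the second alternative of Theorem \ref{th:two}. Hence $n\log b\leq C^M$.
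\end{proof}

In the same way, Theorem \ref{th:two} applies to the Zeckendorf and binary expansions studied in \cite{Ziegler}. For each $M\geq2$, the indices $n>C^M$ for which the Fibonacci number $F_n$ has at most $M$ non-zero binary digits lie in a single interval $[X,CX\log X]$. The same holds for the exponents $n>C^M$ for which $2^n$ has at most $M$ non-zero Zeckendorf digits.

\begin{remark}
The exceptional interval remains because Proposition \ref{prop:pair} needs two sparse elements of $\Gamma$, and one solution of \eqref{eq:main} supplies only one. A natural substitute for the second would be an element $g\neq1$ of $\Gamma$ that is itself close to $1$, coming from a convergent to $\log|\alpha|/\log|\beta|$. However, Lemma \ref{lem:Baker} gives $-\log|g-1|\leq O(\log(2+h(g)))$, whereas a factor in Theorem \ref{th:fundamental} has to be exponentially close to $1$ in terms of its height.
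\end{remark}

\end{document}
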